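\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\qedsymbol}{$\blacksquare$}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\O{\mathcal O}
\def\A{\mathcal A}
\def\L{\mathcal L}
\def\Pn{\mathcal P}
\def\E{\mathcal E}
\def\VY{\mathrm{VY}}
\def\ST{\mathrm{ST}}
\def\wt{\widetilde}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}
\begin{center}
{\bf\Large Quartic oscillator, cross-ratios and Painlev\'e II:\\[3pt]
a short proof of the Shapiro--Tater correspondence}
\end{center}
\begin{center}
Claude\\
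Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The level crossings of the quasi-exactly solvable quartic oscillator and the zeros of the Vorob'ev--Yablonskii polynomials form two nearly identical lattices. Bertola, Chavez-Heredia and Grava explained this by exact WKB analysis. We prove their theorem from the leading-order Liouville--Green approximation. A repeated eigenvalue is a double root of a three-term relation between cross-ratios, and its quantization conditions come from differentiating that relation. The proof needs no genericity assumption. It also shows that the predicted zeros exist, that there are no others in the bulk, and that both sets fill the same curvilinear triangle.
\end{abstract}

\tableofcontents

\section{Introduction and results}

For each integer $n\ge1$ the second Painlev\'e equation $u''=2u^3+tu+n$ has one rational solution, $u=\frac{\d}{\d t}\ln(Y_{n-1}/Y_n)$. Here $Y_n$ are the Vorob'ev--Yablonskii (VY) polynomials,
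\[
Y_0=1,\qquad Y_1=t,\qquad Y_{n+1}Y_{n-1}=tY_n^2-4\big(Y_n''Y_n-(Y_n')^2\big).
\]
For large $n$ their zeros fill a triangular ``elliptic region'' \cite{BM,BB}.

A second family of polynomials comes from the anharmonic oscillator
\begin{equation}\label{osc}
y''=(x^4+tx^2+2Jx+\Lambda)\,y .
\end{equation}
For $J=n+1$, the substitution $y=p\,\e^{\theta}$ with $\theta=x^3/3+tx/2$ turns \eqref{osc} into
\[
\L p:=p''+(2x^2+t)p'-2nx\,p=\lambda p,\qquad \lambda=\Lambda-t^2/4 .
\]
The operator $\L$ preserves the space $\Pn_n$ of polynomials of degree at most $n$ \cite{BeBo,EG}. Let $D_n(t)$ be the discriminant of its characteristic polynomial on $\Pn_n$. Shapiro and Tater (ST) conjectured that the zeros of $D_n$ and of $Y_n$ form asymptotically the same pattern \cite{ST}. Bertola, Chavez-Heredia and Grava \cite{BCG} found the precise form of this statement and derived it. An analogue for Painlev\'e IV is proved in \cite{GR}.

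\paragraph{Detailed results.}
With $\hbar=1/J$, $z=\hbar^{1/3}x$, $s=\hbar^{2/3}t$ and $E=\hbar^{4/3}\Lambda$, equation \eqref{osc} becomes
\begin{equation}\label{scaled}
\hbar^2y''=Qy,\qquad Q=z^4+sz^2+2z+E .
\end{equation}
An \emph{ST point} is a pair $(s,E)$ that comes from a repeated eigenvalue of $\L$, with $J=n+1$. A \emph{VY point} is a pair $(s,E)$ that comes from Proposition \ref{propVY}, with $J=n+\frac12$. The $s$-coordinates of these points are exactly the rescaled zeros of $D_n$ and $Y_n$.

The potentials that matter are the \emph{tripods} of Definition \ref{deftripod}. In a tripod, one zero $\tau_0$ of $Q$ is joined to the others, $\tau_1,\tau_2,\tau_3$, by arcs on which $Q\,\d z^2<0$, and arcs are allowed to shrink to points. Take $\sqrt Q\sim z^2$, cut along the arcs, let $+$ denote the left side, and set
\begin{equation}\label{periods}
I_j=2\int_{\tau_j}^{\tau_0}\sqrt{Q_+}\,\d z=-2\pi i\mu_j,\qquad
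\omega_j=\partial_EI_j=\int_{\tau_j}^{\tau_0}\frac{\d z}{\sqrt{Q_+}},\qquad j\in\Z/3\Z .
\end{equation}
The vector $\mu$ lies in the closure of $\Delta=\{\mu\in\R_{>0}^3:\sum\mu_j=1\}$. When $\mu\in\Delta$, the periods \eqref{periods} continue holomorphically to nearby $(s,E)$. A \emph{label} is a triple $m\in\Z^3$ with $m_1+m_2+m_3=n-1$, and we write $\nu_j=(m_j+\frac12)/(n+\frac12)$.

\begin{theorem}\label{main}
\begin{enumerate}
\item[\rm(a)] Each $\mu\in\overline\Delta$ belongs to exactly one tripod. Its coefficient $s=\sigma(\mu)$ defines a homeomorphism of $\overline\Delta$ onto the closure of a Jordan domain $\E\ni0$. The rescaled zero sets of $Y_n$ and of $D_n$ both converge to $\overline\E$ in the Hausdorff metric.
\end{enumerate}
Fix a compact convex set $K\subset\Delta$. The following statements hold for large $n$, uniformly over the labels with $\nu\in K$.
\begin{enumerate}
\item[\rm(b)] Within $\O(n^{-1})$ of the tripod with $\mu=\nu$ there are a VY point and an ST point that satisfy, respectively,
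\begin{align}
(n+\tfrac12)\,I_j&=-i\pi-2\pi i\,m_j+\O(n^{-1}),\label{QVY}\\
(n+1)\,I_j&=\ln\frac{\omega_{j+1}}{\omega_{j+2}}-2\pi i\,(m_j+1)+\O(n^{-1}),\qquad j=1,2,3.\label{QST}
\end{align}
Call their $s$-coordinates $s_m^\VY$ and $s_m^\ST$. In each family, different labels give different zeros, and a fixed compact subset of $\sigma(\operatorname{int}K)$ contains no other rescaled zeros.
\item[\rm(c)] The two families have the same local lattice. In both, for bounded $d\in\Z^3$ with $\sum d_j=0$,
\[
s_{m+d}-s_m=2\hbar\,(\omega_1d_2-\omega_2d_1)+\O(n^{-2}).
\]
\item[\rm(d)] With $\delta_j=\frac{1-\nu_j}{2}-\frac1{2\pi i}\ln\frac{\omega_{j+1}}{\omega_{j+2}}$,
\[
s_m^\ST-s_m^\VY=\frac2n(\omega_1\delta_2-\omega_2\delta_1)+\O(n^{-2})
=\O\big(n^{-1}|s_m^\VY|+n^{-2}\big).
\]
In particular the two lattices agree up to $\O(n^{-2})$ in any $\O(n^{-1})$ neighbourhood of $s=0$.
\end{enumerate}
Logarithms are principal. In {\rm(c)} and {\rm(d)} the $\omega_j$ are evaluated at $\mu=\nu$.
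\end{theorem}

In terms of $\boldsymbol\tau=\omega_1/\omega_2$, the three ratios in \eqref{QST} are $-1/(1+\boldsymbol\tau)$, $-1-1/\boldsymbol\tau$ and $\boldsymbol\tau$. Thus \eqref{QVY}, \eqref{QST}, part (c) and the last sentence of (d) are the results of \cite{BCG}. There the quantization conditions are obtained as necessary conditions, for simple turning points and a Stokes graph without saddle connections, and the statement about the region is argued semi-rigorously for $D_n$. For $Y_n$ the region and the lattice go back to \cite{BM,BB}. As in \cite{BCG}, the error terms are not claimed to be uniform up to $\partial\E$.

The route of \cite{BCG} passes through a Lax pair, Borel-summed WKB solutions, the classification of Stokes graphs, and an estimate of $\int p^2\e^{2\theta}\d x$ across three turning points. Three observations replace these steps.
\begin{enumerate}
\item A zero of $Y_n$ is a degenerate Pad\'e approximant for the logarithmic derivative of the Airy function. This produces the oscillator directly (Section \ref{secP}).
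\item Near a tripod, the spectrum of $\L$ is given by $1+X_1+X_2^{-1}=0$, where the cross-ratios $X_j$ are approximately $\e^{I_j/\hbar}$. Differentiating in $E$ gives \eqref{QST} (Section \ref{secST}).
\item Any other limiting potential would force a period of $\d z/\sqrt Q$ to vanish (Section \ref{secell}).
\end{enumerate}
No local analysis at a turning point is needed.

We quote Sibuya's subdominant solutions, Olver's error bound, the trajectory structure of polynomial quadratic differentials, and the Hankel formula for $Y_n$. No result of \cite{BCG} is used. Several ideas are borrowed. Locating Painlev\'e poles through anharmonic oscillators follows Masoero \cite{Mas} and \cite{MR,BCG}. The WKB computation of cross-ratios is standard \cite{Mas,GMN}, and Ramond \cite{Ra} uses cross-ratios to prove simplicity of eigenvalues in another problem. The role of the Airy function in rational Painlev\'e II solutions is known from \cite{IKN,BM,MS}. The description of differentials by metric trees, and the uniqueness argument in Proposition \ref{propregion}, come from the theory of harmonic maps to trees; see \cite{St,GW}.

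\section{The link with Painlev\'e II}\label{secP}

\subsection{Subdominant solutions}
Let $\epsilon_k=(-1)^{k+1}$ and $\mathcal S_k=\{|\arg x-k\pi/3|<\pi/2\}$ for $k\in\Z$. By \cite[Theorem 6.1]{Si}, equation \eqref{osc} has a unique solution with
\begin{equation}\label{sib}
y_k=x^{\epsilon_kJ-1}\e^{\epsilon_k\theta}\big(1+\O(x^{-1})\big)
\end{equation}
as $x\to\infty$ in closed subsectors of $\mathcal S_k$. It is entire in $x$ and in the parameters, and it spans the solutions that decay along $\arg x=k\pi/3$. The estimate is locally uniform in the parameters, so it may be differentiated in $x$ and $\Lambda$. With $W_{kl}=y_ky_l'-y_k'y_l$, it gives
\begin{equation}\label{wr}
W_{k,k+1}=2(-1)^k,\qquad y_{k+6}=\e^{2\pi i\epsilon_kJ}y_k .
\end{equation}

\subsection{Zeros of the Vorob'ev--Yablonskii polynomials}
Kajiwara and Ohta \cite{KO} proved, in a rescaled variable, that $Y_n$ is a nonzero constant multiple of $\det(h_{i+j})_{i,j=0}^{n-1}$, where
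\[
h_0=-t/4,\qquad h_k=h_{k-1}'+\sum_{i+j=k-2}h_ih_j .
\]
Let $\A_k=\A_{k+3}$ be a nonzero solution of $4\A''=\zeta\A$ that decays along $\arg\zeta=2\pi k/3$. We always evaluate $\A$ and $\A'$ at $\zeta=x^2+t$. The classical Airy asymptotics give, in $\mathcal S_k$,
\begin{equation}\label{airy}
\A_k\sim\mathrm{const}\cdot x^{-1/2}\e^{\epsilon_k\theta},\qquad
\frac{2\A_k'}{\A_k}\sim R\big((-1)^kx\big),\qquad
R(x)=-x+2\sum_{l\ge0}h_lx^{-l-1}.
\end{equation}
The coefficients are the $h_l$ because the Riccati equation $2\partial_tR+R^2=x^2+t$ is exactly the recursion above (compare \cite{IKN}). Consequently $Y_n(t)=0$ if and only if there are polynomials $a,b$ with
\begin{equation}\label{pade}
b\ne0,\qquad \deg b\le n-1,\qquad a+bR=\O(x^{-n-1}).
\end{equation}

\begin{proposition}\label{propVY}
Let $J=n+\frac12$. Then $Y_n(t)=0$ if and only if $W_{03}=W_{14}=W_{25}=0$ for some $\Lambda$.
\end{proposition}

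\begin{proof}
Assume \eqref{pade}, so that $\deg a\le n$. For a solution $\A$ of the Airy equation put $T\A=a\A+2b\A'$. Every $x$-derivative of $T\A$ has the same form, with other polynomials in place of $a,b$. Hence the Wronskian $W$ of $T\A_0$ and $T\A_1$ is a polynomial, and so is the Wronskian of their derivatives. In $\mathcal S_0\cap\mathcal S_1$ we have
\begin{equation}\label{sharp}
T\A_0=\O(x^{-J-1}\e^{-\theta}),\qquad T\A_1=\O(x^{J-1}\e^{\theta}),
\end{equation}
so $W$ is bounded there and is therefore constant. If $W$ were zero, then $T\A=0$ for some $\A\neq0$, and $b$ would vanish at the infinitely many zeros of $\A$. So $W\ne0$.

It follows that the exponents in \eqref{sharp} are exact, and that the functions $T\A$ solve $y''=Vy$ with a polynomial $V$. The expansion of $T\A_1$ gives $V=x^4+tx^2+2Jx+\O(1)$. Since $T\A_k=T\A_{k+3}$ decays along both rays $k$ and $k+3$, we get $W_{k,k+3}=0$.

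Conversely, let $y_{k+3}$ be proportional to $y_k$ for all $k$. By \eqref{wr} the solutions $y_0,y_1,y_2$ are pairwise independent, and so are $\A_0,\A_1,\A_2$. Hence there is a linear isomorphism $T$ between the two solution spaces such that $T\A_k$ is proportional to $y_k$ for all $k$. By Cramer's rule, $T\A=a\A+2b\A'$ with entire functions $a,b$ independent of $\A$. Computing them in the basis $\A_k,\A_{k+1}$, we find from \eqref{sib} and \eqref{airy} that $a=\O(x^n)$ and $b=\O(x^{n-1})$ in $\mathcal S_k\cap\mathcal S_{k+1}$. These sectors cover all directions, so $a$ and $b$ are polynomials. Finally $a+bR\sim T\A_0/\A_0=\O(x^{-n-1})$. This is \eqref{pade}, because $b=0$ would force $a=0$.
\end{proof}

\section{Quasi-polynomials and repeated eigenvalues}

Since $\L x^d=2(d-n)x^{d+1}+\cdots$, every eigenvector of $\L$ in $\Pn_n$ has degree exactly $n$, and eigenspaces are lines. So $\lambda$ is a repeated eigenvalue if and only if there are a monic $p$ of degree $n$ and some $r\in\Pn_{n-1}$ with
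\begin{equation}\label{jordan}
(\L-\lambda)p=0,\qquad(\L-\lambda)r=p .
\end{equation}

\begin{proposition}\label{propST}
For $J=n+1$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\lambda$ is a repeated eigenvalue of $\L$ on $\Pn_n$;
\item[\rm(ii)] $y_1=y_3=y_5$ and $\partial_\Lambda y_1=\partial_\Lambda y_3=\partial_\Lambda y_5$;
\item[\rm(iii)] $W_{13}$, $W_{35}$ and their $\Lambda$-derivatives vanish.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{wr}, $y_3-y_1=-\frac12W_{13}\,y_2$ and $y_5-y_3=-\frac12W_{35}\,y_4$. So (ii) and (iii) are equivalent.

For odd $k$, the functions $\e^{-\theta}y_k$ and $\e^{-\theta}\partial_\Lambda y_k$ solve \eqref{jordan}. In $\mathcal S_k$ they are $x^n+\O(x^{n-1})$ and $\O(x^{n-1})$. The three odd sectors cover all directions, so under (ii) both functions are polynomials by Liouville's theorem. This gives (i).

Conversely, let $p,r$ be as in \eqref{jordan} and let $k$ be odd. Then $p\,\e^\theta=y_k$ by \eqref{sib}. The difference $r\e^\theta-\partial_\Lambda y_k$ solves \eqref{osc} and is $o(y_k)$ along $\arg x=k\pi/3$, so it is zero. This gives (ii).
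\end{proof}

\section{WKB analysis}

In this section $Q=z^4+sz^2+2cz+E$ with $c\ge0$. The equation $\hbar^2y''=Qy$ is then \eqref{osc} with $J=c/\hbar$.

\subsection{Stokes graphs and tripods}
A \emph{$\varphi$-trajectory} is a maximal curve along which $\e^{-i\varphi}\sqrt Q\,\d z$ is real. It is \emph{horizontal} if $\varphi=0$ and \emph{vertical} if $\varphi=\pm\pi/2$. We use three classical facts; see \cite[\S\S7, 10, 11, 14]{St} and \cite[\S3]{BS}.
\begin{enumerate}
\item[(T1)] The $\varphi$-trajectories that end at a zero of $Q$ form a graph. Its complement consists of six half-planes and finitely many strips, in the flat coordinate $\int\sqrt Q\,\d z$. Every other trajectory goes to infinity along two of the directions $\arg z=(k\pi+\varphi)/3$. We call the two indices $k$ mod $6$ its \emph{ends}.
\item[(T2)] A trajectory with ends $k$ and $k+r$, $1\le r\le5$, has exactly $r-1$ zeros, counted with multiplicity, on the side swept from $k$ to $k+r$. The trajectories with non-adjacent ends are those in the strips. We call them \emph{chords}.
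\item[(T3)] A half-trajectory that runs from a point with $Q\ne0$ to infinity persists, with the same end, under small changes of the point, of $Q$ and of $\varphi$.
\end{enumerate}

Follow $\Im(\e^{-i\varphi}\int\sqrt Q\,\d z)$, with $\sqrt Q\sim z^2$, around a large circle. It gains $2\pi c\cos\varphi$ in total. It gains nothing across a half-plane, and $(-1)^k$ times the width across the end $k$ of a strip. Hence
\begin{equation}\label{width}
\sum_{\text{strips with two even ends}}\text{width}\ \ -\sum_{\text{strips with two odd ends}}\text{width}\ =\ \pi c\cos\varphi .
\end{equation}

\begin{definition}\label{deftripod}
The potential $Q$ is a \emph{tripod} if its vertical graph has the following two properties. There are no strips, so that the complement consists of half-planes $H_0,\dots,H_5$, with $H_k$ around the direction $k\pi/3$. Every bounded edge separates two half-planes of even index.
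\end{definition}

The vertical graph of a tripod is a tree, and two half-planes share at most one edge. So the only possible bounded edges are $e_1,e_2,e_3$, where $e_j$ separates $H_{2j-2}$ from $H_{2j}$. Let $\pi\mu_j$ be the flat length of $e_j$, with $\mu_j=0$ if $e_j$ is absent. The tripod is \emph{nondegenerate} if all $\mu_j>0$. In that case $Q$ has four simple zeros, and $e_j$ joins $\tau_j$ to a common zero $\tau_0$. The sign in \eqref{periods} holds because $\int\sqrt Q\,\d z$ maps each even $H_k$ onto a right half-plane.

\begin{lemma}\label{lemtripod}
The potential $Q$ is a tripod if and only if every chord with $|\varphi|<\pi/2$ has two even ends. For a tripod, $\mu_1+\mu_2+\mu_3=c$. In particular, the only tripod with $c=0$ is $z^4$.
\end{lemma}

\begin{proof}
Suppose that there are no vertical strips. A trajectory with $|\varphi|<\pi/2$ that avoids the zeros then crosses exactly one edge, and its ends are the indices of the two adjacent half-planes. It is a chord exactly when it has zeros on both sides, that is, when the edge is bounded. This proves the equivalence in the absence of vertical strips.

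Now suppose that there is a vertical chord. If its ends are $k,l$ for $\varphi=\pi/2$, they are $k+1,l+1$ for $\varphi=-\pi/2$. By (T3), both pairs occur as ends of chords with $|\varphi|<\pi/2$, and one of the pairs contains an odd index. So both conditions fail.

The horizontal strips of a tripod have widths $\pi\mu_j$, and \eqref{width} gives $\sum\mu_j=c$. If $c=0$, the tree has a single vertex, so $Q=z^4$.
\end{proof}

\begin{lemma}\label{lemperiod}
Let a simple loop $\Gamma$ avoid the zeros of $Q$ and enclose exactly two of them, counted with multiplicity. Let $w$ be a continuous branch of $\sqrt Q$ on $\Gamma$. Then $\oint_\Gamma\d z/w\ne0$.
\end{lemma}

\begin{proof}
If the zeros are simple, this is the period of the holomorphic differential over a nontrivial cycle of an elliptic curve. Otherwise one side of $\Gamma$ contains a double zero and no other zero. The differential $\d z/w$ has a simple pole there and is regular at infinity, so the residue theorem applies.
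\end{proof}

\subsection{WKB solutions and cross-ratios}
Call a point $z$ with $Q(z)\neq0$ \emph{visible from $k$} if a half-trajectory with $|\varphi|<\pi/2$ runs from $z$ to the end $k$. Let $w_k$ be the branch of $\sqrt Q$ for which $\Re\int w_k\,\d z\to-\infty$ along it. We need three cases.
\begin{enumerate}
\item[(V1)] A chord with $|\varphi|<\pi/2$ and ends $k,l$ is visible from both ends, and $w_k=-w_l$ on it.
\item[(V2)] For a tripod, every point of $\overline{H_k}$ other than the zeros is visible from $k$. On an edge between $H_k$ and $H_l$ we have $w_k=-w_l$.
\item[(V3)] Every large $z$ in a closed subsector of $\mathcal S_k$ is visible from $k$, with $w_k\sim\epsilon_kz^2$. For $Q=z^4$ this is clear in the variable $z^3$. The general case follows by rescaling and (T3).
\end{enumerate}

\begin{lemma}\label{lemLG}
Let $z_0$ be visible from $k$ for the potential $Q_0$, and put $S_k=\hbar y_k'/y_k$. As $\hbar\to0^+$, uniformly for $(z,Q)$ near $(z_0,Q_0)$,
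\[
y_k=Cw_k^{-1/2}\exp\Big(\frac1\hbar\int_{z_0}^zw_k\,\d z\Big)\big(1+\O(\hbar)\big),\qquad
S_k=w_k+\O(\hbar),\qquad \partial_ES_k=\frac1{2w_k}+\O(\hbar),
\]
where $C\ne0$ does not depend on $z$.
\end{lemma}

\begin{proof}
By (T3), $z$ is visible from $k$ for $Q$, and $\Re\int w_k\,\d z$ is monotone along the half-trajectory. On such a path, Olver's theorem \cite[Ch.~6, Theorem 11.1]{Ol} gives the first formula for the decaying solution, with relative error at most $\e^{\hbar\mathcal V}-1$, where $\mathcal V=\int|Q^{-1/4}(Q^{-1/4})''|\,|\d z|$. The integrand is $\O(|z|^{-4})$, so $\mathcal V$ is locally bounded. By \eqref{sib}, the normalization at infinity does not depend on the path. The other two formulas follow from Cauchy's estimates in $z$ and in $E$.
\end{proof}

Now let $c=1$, and define the cross-ratios
\[
X_1=\frac{W_{01}W_{24}}{W_{12}W_{04}},\qquad
X_2=\frac{W_{23}W_{40}}{W_{34}W_{20}},\qquad
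X_3=\frac{W_{45}W_{02}}{W_{50}W_{42}} .
\]
They do not depend on the normalization of the $y_k$, and the shift $k\mapsto k+2$ permutes them cyclically. From \eqref{wr} and the Pl\"ucker identity $W_{ab}W_{cd}-W_{ac}W_{bd}+W_{ad}W_{bc}=0$ we get
\begin{equation}\label{pluck}
X_1X_2X_3=\e^{-2\pi i/\hbar},\qquad
1+X_1=\frac{W_{02}}{W_{12}W_{04}}\,W_{14},\qquad
1+X_1+\frac1{X_2}=\frac{W_{02}W_{24}}{W_{12}W_{23}W_{04}}\,W_{13}.
\end{equation}

\begin{proposition}\label{propX}
On a neighbourhood of a nondegenerate tripod, and for small $\hbar$, the Wronskians in $X_1,X_2,X_3$ do not vanish, and
\[
X_j=\e^{\wt I_j/\hbar},\qquad \wt I_j=I_j+\O(\hbar^2),\qquad \wt I_1+\wt I_2+\wt I_3=-2\pi i,
\]
with $\wt I_j$ holomorphic in $(s,E)$.
\end{proposition}

\begin{proof}
We treat $j=1$. A small counterclockwise loop $\gamma_1$ around $e_1$ passes in turn through $H_0,H_1,H_2,H_4$. By (V2), the branches $w_0,-w_1,w_2,-w_4$ on its four arcs join into one continuous branch $w$, and $\oint_{\gamma_1} w\,\d z=I_1$. Start at the point $z_0$ where the loop enters $H_0$, and continue
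\[
\psi_\pm=w^{-1/2}\exp\Big(\pm\frac1\hbar\int_{z_0}^zw\,\d z\Big)
\]
along the loop. Their Wronskian is $\psi_+\psi_-'-\psi_+'\psi_-=-2/\hbar$.

By Lemma \ref{lemLG} we can normalize $y_0,y_1,y_2,y_4$ so that they equal $\psi_+,\psi_-,\psi_+,\psi_-$ on their closed arcs, up to factors $1+\O(\hbar)$ that may be differentiated. Evaluating at the junctions of the arcs gives, up to such factors,
\[
W_{01}=-2/\hbar,\qquad W_{12}=2/\hbar,\qquad W_{24}=-2/\hbar .
\]
The loop encloses two zeros, so $\psi_-$ returns to $z_0$ multiplied by $-\e^{-I_1/\hbar}$. Hence $W_{04}=(2/\hbar)\,\e^{-I_1/\hbar}(1+\O(\hbar))$ and $X_1=\e^{I_1/\hbar}(1+\O(\hbar))$.

Define $\wt I_j$ using the principal logarithm of the last factor. The residue at infinity gives $\sum I_j=-2\pi i$. So $\sum\wt I_j+2\pi i$ is $\O(\hbar^2)$, and it lies in $2\pi i\hbar\Z$ by \eqref{pluck}. It is therefore zero.
\end{proof}

\section{Quantization conditions}

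In the next two subsections $(s,E)$ is near a nondegenerate tripod and $n$ is large. Put $\wt\omega_j=\partial_E\wt I_j$. Then $\sum\wt\omega_j=0$, and $\wt\omega_j=\omega_j+\O(\hbar^2)$ by Cauchy's estimate. In particular $\wt\omega_j\neq0$, by Lemma \ref{lemperiod}.

\subsection{The Vorob'ev--Yablonskii case}
By Proposition \ref{propVY}, the second identity in \eqref{pluck} and its cyclic shifts, $(s,E)$ is a VY point if and only if
\begin{equation}\label{exVY}
X_1=X_2=X_3=-1 .
\end{equation}

\subsection{The Shapiro--Tater case}\label{secST}
\begin{proposition}
The pair $(s,E)$ is an ST point if and only if
\begin{equation}\label{exST}
X_j=\wt\omega_{j+1}/\wt\omega_{j+2},\qquad j=1,2,3 .
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{propST} and the third identity in \eqref{pluck}, ST points are those where $1+X_j+X_{j+1}^{-1}$ vanishes together with its $E$-derivative, for $j=1,2$. Since $\hbar\,\partial_EX_j=\wt\omega_jX_j$, these conditions read
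\[
1+X_j+X_{j+1}^{-1}=0,\qquad \wt\omega_jX_j-\wt\omega_{j+1}X_{j+1}^{-1}=0 .
\]
This is a linear system for $X_j$ and $X_{j+1}^{-1}$. Its solution is $X_j=\wt\omega_{j+1}/\wt\omega_{j+2}$ and $X_{j+1}^{-1}=\wt\omega_j/\wt\omega_{j+2}$. Taking $j=1,2$ gives exactly \eqref{exST}.
\end{proof}

\subsection{The elliptic region}\label{secell}
We first parametrize the tripods, and then show that all VY and ST points approach them. To handle unbounded coefficients we use the rescaling
\begin{equation}\label{resc}
Q^\sharp(z)=\rho^{-4}Q(\rho z),\qquad \rho=\max(1,|s|^{1/2},|E|^{1/4}).
\end{equation}
The coefficients of $Q^\sharp$ are bounded. If $\rho\to\infty$ along a sequence with $c=1$, every limit of $Q^\sharp$ has $c=0$ and differs from $z^4$. By Lemma \ref{lemtripod}, such a limit is not a tripod.

\begin{proposition}\label{propregion}
Let $\mathcal K\subset\C^2$ be the set of tripods with $c=1$. The map $\mu:\mathcal K\to\overline\Delta$ is a homeomorphism, and $s$ is injective on $\mathcal K$. Near each nondegenerate tripod, $(\mu_1,\mu_2)$ are holomorphic coordinates on $\C^2$, and
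\begin{equation}\label{ds}
\d s=2(\omega_1\,\d\mu_2-\omega_2\,\d\mu_1),\qquad \Im(\omega_1/\omega_2)>0 .
\end{equation}
At $\mu=(\frac13,\frac13,\frac13)$ we have $s=E=0$ and $\omega_j/\omega_{j+1}=\e^{2\pi i/3}$.
\end{proposition}

\begin{proof}
\emph{Compactness and continuity.} By Lemma \ref{lemtripod} and (T3), a limit of tripods is a tripod. So $\mathcal K$ is closed, and it is bounded by the remark after \eqref{resc}. The horizontal chords through a compact subarc of $e_j$ persist by (T3), so each $\mu_j$ is lower semicontinuous. Since $\sum\mu_j=1$, each is continuous.

\emph{The map $\mu$ is injective.} The lengths $\pi\mu_j$ determine how the six half-planes are glued. So two tripods with the same $\mu$ are related by a conformal map $z\mapsto\alpha z+\beta$ that preserves $Q\,\d z^2$ and the indices of the half-planes. This forces $\alpha=1$. Then $\beta=0$, because neither potential has a cubic term.

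\emph{The map $\mu$ is onto.} At a nondegenerate tripod, the loops around $e_1$ and $e_2$ form a homology basis of the curve $w^2=Q$. Apply Riemann's bilinear relation to $\d z/2w$ and $z^2\d z/2w$. Each of the two points at infinity contributes a residue $\frac14$, so
\[
\omega_2\,\partial_sI_1-\omega_1\,\partial_sI_2=\pm i\pi ,
\]
with the sign of $\Im(\omega_1/\omega_2)\ne0$. Hence $(\mu_1,\mu_2)$ are local coordinates. Under a small perturbation that keeps $\mu_j$ real, the level curve $\Re\int_{\tau_0}^z\sqrt Q\,\d z=0$ near $e_j$ still ends at $\tau_j$. So the potential remains a tripod, and $\mu(\mathcal K)\cap\Delta$ is open.

This set is also closed in $\Delta$. It is not empty, because $z^4+2z$ is a tripod whose edges are the segments from $0$ to the cube roots of $-2$. Thus $\mu(\mathcal K)=\overline\Delta$. For $z^4+2z$, rotation by $2\pi/3$ gives $\mu_j=\frac13$ and $\omega_{j+1}=\e^{-2\pi i/3}\omega_j$. As $\Delta$ is connected, the sign above is always $+$, and \eqref{ds} follows.

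\emph{The map $s$ is injective.} For a tripod let $u=|\Re\int_{\tau}^z\sqrt Q\,\d z|$, where $\tau$ is any zero. Let $u_k=-u$ on $H_k$ and $u_k=u$ elsewhere. This continuous function is subharmonic: it is harmonic in the half-planes and across the edges of $H_k$, it has a local minimum on the other edges, and the vertices are removable.

Let $\widehat Q$ be a second tripod with the same $s$. Put $g=|u-\widehat u|$ on $\bigcup_k(H_k\cap\widehat H_k)$ and $g=u+\widehat u$ elsewhere. On $H_k$ we have $g=|u+\widehat u_k|$. This is subharmonic, because near each point either $\widehat u_k$ is harmonic or $u+\widehat u_k>0$. The same argument applies on $\widehat H_k$, and $g$ vanishes at all remaining points. So $g$ is continuous and subharmonic on $\C$.

Near infinity $g=|\Re\int(\sqrt Q-\sqrt{\widehat Q})\,\d z|$ for a suitable primitive, and the integrand is $\O(z^{-2})$. Thus $g$ is bounded, hence constant, and $Q=\widehat Q$.
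\end{proof}

Therefore $\sigma=s\circ\mu^{-1}$ embeds $\overline\Delta$ in $\C$, and it is a diffeomorphism of $\Delta$ onto a Jordan domain $\E$. The boundary of $\E$ comes from the tripods with a multiple zero. The three corners come from those with a triple zero, and they satisfy $s^3=-27/2$.

\begin{proposition}\label{propconf}
Any sequence of VY points or of ST points with $n\to\infty$ is bounded, and all its limit points lie in $\mathcal K$.
\end{proposition}

\begin{proof}
The rescaling \eqref{resc} replaces $\hbar$ by $\hbar\rho^{-3}$, which still tends to $0$. By the remark after \eqref{resc}, it suffices to show that every limit $Q_*$ of the rescaled potentials is a tripod. We check the criterion of Lemma \ref{lemtripod}. All chords below are those of $Q_*$, with $|\varphi|<\pi/2$.

If a chord has ends $k,l$, then on it $S_k-S_l\to2w_k\ne0$, by (V1) and Lemma \ref{lemLG}. So $y_k$ and $y_l$ are independent for large $n$. This excludes two odd ends in the ST case, and opposite ends in the VY case. One possibility remains in each case.

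\emph{ST case: opposite ends.} Close the chord by an arc of a large circle. By (T2), the resulting loop $\Gamma$ encloses two zeros. One end of the chord is odd, so by (V1) and (V3) every point of $\Gamma$ is visible from an odd index. By Proposition \ref{propST}(ii), the functions $S_k$ and $\partial_ES_k=\hbar(\partial_Ey_k/y_k)'$ are the same for all odd $k$. By Lemma \ref{lemLG} they converge uniformly on $\Gamma$ to $w$ and $1/(2w)$, where $w$ is a continuous branch of $\sqrt{Q_*}$. But $\partial_ES_k$ is the derivative of a single-valued function. Hence $\oint_\Gamma\d z/w=0$, which contradicts Lemma \ref{lemperiod}.

\emph{VY case: two odd ends.} Up to a shift of all indices by an even number, the ends are $5$ and $1$. Since $c\ge0$, identity \eqref{width} provides a chord with the same $\varphi$ and two even ends. It cannot cross the first chord, so its ends are $2$ and $4$. Join the two chords by arcs of a large circle, from $1$ to $2$ and from $4$ to $5$. By (T2), the resulting loop $\Gamma$ encloses two zeros.

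By (V1) and (V3), each of the four sides of $\Gamma$ is visible, with opposite branches, from one index in $\{1,4\}$ and one in $\{2,5\}$. Since $S_1=S_4$ and $S_2=S_5$, we have $S_2\to w$ and $S_1\to-w$ uniformly on $\Gamma$, for a continuous branch $w$ of $\sqrt{Q_*}$. But
\[
\frac1{S_2-S_1}=\frac{y_1y_2}{\hbar W_{12}}
\]
is entire. Again $\oint_\Gamma\d z/w=0$, a contradiction.
\end{proof}

\subsection{Analysis of the two lattices}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{propregion}, $\mu$ is a holomorphic coordinate near the tripods with $\mu\in K$. Work in a small convex neighbourhood $U$ of $K$ in the complex plane $\sum\mu_j=1$, so that Proposition \ref{propX} holds uniformly. Put
\[
\wt\mu_j=-\frac{\wt I_j}{2\pi i}=\mu_j+\O(\hbar^2),\qquad
L_j=\frac1{2\pi i}\ln\frac{\wt\omega_{j+1}}{\wt\omega_{j+2}} .
\]
By \eqref{ds} and $\sum\wt\omega_j=0$, the three ratios lie in the upper half-plane. Their product is $1$, so $\sum L_j=1$. Taking logarithms in \eqref{exVY} and \eqref{exST}, we see that the VY and ST points in $U$ are exactly the solutions of
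\begin{equation}\label{exact}
\wt\mu_j=\frac{m_j+\frac12}{n+\frac12}\quad(\VY),\qquad\qquad
\wt\mu_j=\frac{m_j+1-L_j}{n+1}\quad(\ST),
\end{equation}
with $m\in\Z^3$. In both cases, summing over $j$ gives $\sum m_j=n-1$. Equations \eqref{exact} imply \eqref{QVY} and \eqref{QST}.

Since $m_j+1=(n+1)\nu_j+\frac12(1-\nu_j)$, each system in \eqref{exact} has the form $\Phi(\mu)=\nu$, with $\Phi$ holomorphic:
\[
\Phi^\VY=\wt\mu=\mu+\O(\hbar^2),\qquad
\Phi^\ST=\frac{\wt\mu+\hbar(L-\frac12)}{1-\hbar/2}=\mu-\hbar\,\delta(\mu)+\O(\hbar^2).
\]
Here $\delta(\cdot)$ is the holomorphic function defined in (d). After shrinking $U$, the derivative of $\Phi-\mathrm{id}$ is $\O(\hbar)$. By the contraction principle, each $\nu\in K$ has exactly one preimage in $U$. It equals $\nu+\O(\hbar^2)$ in the VY case and $\nu+\hbar\delta(\nu)+\O(\hbar^2)$ in the ST case. By \eqref{ds},
\begin{equation}\label{final}
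s_m^\VY=\sigma(\nu)+\O(n^{-2}),\qquad
s_m^\ST=\sigma(\nu)+\frac2n(\omega_1\delta_2-\omega_2\delta_1)+\O(n^{-2}).
\end{equation}

Part (c) follows from \eqref{final} and \eqref{ds} by Taylor's formula, and the first equality in (d) is immediate. At $\nu=(\frac13,\frac13,\frac13)$ we have $\sigma=0$ and $\delta_j=\frac13-\frac13=0$. As $\sigma$ is a diffeomorphism, $\delta(\nu)=\O(|\sigma(\nu)|)$ on $K$. This gives the rest of (d).

Since $\sigma$ is bi-Lipschitz on $K$ and distinct labels have $|\nu-\nu'|\ge1/(n+\frac12)$, formula \eqref{final} shows that distinct labels give distinct zeros. Suppose that, for infinitely many $n$, some other rescaled zero lay in a fixed compact subset of $\sigma(\operatorname{int}K)$. By Proposition \ref{propconf}, a subsequence of the corresponding points $(s,E)$ converges to a tripod. Its $\mu$ lies in $\operatorname{int}K$, because $\sigma$ is injective on $\overline\Delta$. So these points eventually lie in $U$ and solve \eqref{exact} with $\nu\in K$. By uniqueness they are among the points already found, a contradiction. This completes (b).

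Finally, the rescaled zeros are bounded and accumulate only in $\overline\E$, by Proposition \ref{propconf}. Every point of $\E$ is a limit of them, by \eqref{final}. Together with Proposition \ref{propregion}, this proves (a).
\end{proof}

\appendix
\section{Degenerate orthogonality}

The link with degenerate orthogonal polynomials found in \cite{BCG} was not needed above. It too has a short proof. Let $\Gamma$ range over the linear combinations of two contours, one from $\infty\e^{i\pi/3}$ to $\infty\e^{i\pi}$ and one from $\infty\e^{i\pi}$ to $\infty\e^{5i\pi/3}$. Put $\langle f,g\rangle_\Gamma=\int_\Gamma fg\,\e^{2\theta}\d x$.

\begin{proposition}[\cite{BCG}]
A polynomial $p$ of degree $n$ is an eigenvector of $\L$ if and only if $\langle p,\Pn_n\rangle_\Gamma=0$ for some $\Gamma\ne0$. Its eigenvalue is repeated if and only if $\langle p,p\rangle_\Gamma=0$ for all $\Gamma$.
\end{proposition}

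\begin{proof}
Integration by parts shows that $\L$ is symmetric and that $\langle1,g'+2\theta'g\rangle_\Gamma=0$ for every polynomial $g$.

We claim that, for $\Gamma\ne0$, no polynomial $q\ne0$ of degree $d$ is orthogonal to $\Pn_{d+1}$. Otherwise, the choices $g=q^2x^j$ show inductively that $q$ is orthogonal to all polynomials. The choices $g=qx^j$ then show the same for $q'$, and by iteration for $1$. But $\langle1,1\rangle_\Gamma$ and $\langle1,x\rangle_\Gamma$ are a nonzero solution of $2f''(t)+tf(t)=0$ and its derivative, so they cannot both vanish. This proves the claim.

By the claim, the kernel of $\langle\cdot,\cdot\rangle_\Gamma$ on $\Pn_n$ meets $\Pn_{n-1}$ only in $0$. So it is at most a line. It is $\L$-invariant, and hence any nonzero element of it is an eigenvector.

Conversely, let $\L p=\lambda p$. Every functional $\langle p,\cdot\rangle_\Gamma$ vanishes on the hyperplane $N=(\L-\lambda)\Pn_n$. Since $\Gamma$ ranges over a plane, one of these functionals, with $\Gamma\ne0$, vanishes on $\Pn_n$. They do not all vanish on $\Pn_n$, since otherwise some $\Gamma\neq0$ would also satisfy $\langle p,x^{n+1}\rangle_\Gamma=0$, against the claim. So $N$ is their common kernel. By \eqref{jordan}, $\lambda$ is repeated if and only if $p\in N$.
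\end{proof}

\end{document}
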